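\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Pk}{Pk}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Epk}{Epk}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\lpk}{lpk}
\DeclareMathOperator{\rpk}{rpk}
\DeclareMathOperator{\epk}{epk}
\DeclareMathOperator{\udr}{udr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\QSym}{QSym}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Classification theorems for shuffle-compatible\\ permutation statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
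\maketitle

\begin{abstract}
Gessel and Zhuang proved that many descent statistics are shuffle-compatible and described their shuffle algebras. We enlarge their list by five infinite families, with explicit shuffle algebras, and prove three converses. Away from the ends of a permutation, a shuffle-compatible tuple of consecutive pattern counts can record only the descent number and the peak number. A shuffle-compatible statistic that determines the major index is either the descent set or, away from the ends, a function of $(\des,\maj)$. Finally, the descent set, peak set, and valley set are the only nontrivial statistics that are both shuffle-compatible and substring-compatible, as conjectured by Tang. None of the converses assumes that the statistic is a descent statistic.
\end{abstract}

\noindent{\small\textbf{Keywords:} permutation statistics, shuffles, consecutive patterns, major index, peaks, quasisymmetric functions}

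\section{Introduction}

In this paper a \emph{permutation} is a finite sequence $\pi=\pi_1\cdots\pi_n$ of distinct real numbers, its \emph{letters}. A \emph{statistic} $\st$ is a function of the relative order of the letters. We write $\pi\sim\sigma$ if $|\pi|=|\sigma|$ and $\st(\pi)=\st(\sigma)$, and write $[\pi]$ or $[\pi]_{\st}$ for the class of $\pi$. Statistics with the same classes are \emph{equivalent}, and a statistic with one class in each length is \emph{trivial}.

For disjoint permutations $\pi$ and $\sigma$, let $S(\pi,\sigma)$ be their set of shuffles. The statistic $\st$ is \emph{shuffle-compatible} if the sum
\[
[\pi][\sigma]:=\sum_{\tau\in S(\pi,\sigma)}[\tau]
\]
is determined by $[\pi]$ and $[\sigma]$. This product makes the $\Q$-span of the classes into the \emph{shuffle algebra} $\A_{\st}$.

We follow the notation of Gessel and Zhuang \cite{GZ}. Thus $\Des(\pi)=\{i:\pi_i>\pi_{i+1}\}$ has size $\des(\pi)$ and sum $\maj(\pi)$; the peak set $\Pk(\pi)=\{i:\pi_{i-1}<\pi_i>\pi_{i+1}\}$ has size $\pk(\pi)$; and $\Val$ is the valley set. The \emph{partial descent set} $\Des_{i,j}$ consists of the descents among the first $i$ and last $j$ of the positions $1,\dots,n-1$. A \emph{descent statistic} is a function of $\Des$ and the length.

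Building on work of Stanley \cite{Stanley}, Stembridge \cite{Stembridge}, and Petersen \cite{Petersen}, Gessel and Zhuang established the shuffle-compatibility of a long list of descent statistics, among them $\Des_{i,j}$, $(\pk,\des)$, and $(\udr,\des)$, where $\udr$ counts up-down runs. Three statistics that they conjectured to be shuffle-compatible have since been added: the exterior peak set $\Epk$ by Grinberg \cite{Grinberg}, $(\udr,\pk)$ by Baker-Jarvis and Sagan \cite{BS}, and $(\udr,\pk,\des)$ by Yang and Yan \cite{YY}. These three are equivalent to the cases $i=j=1$ of the second part of our first theorem.

\begin{thm}\label{t-new}
The statistics $(\Des_{i,j},\des)$ and $(\Des_{i,j},\des,\maj)$ are shuffle-compatible for all $i,j\ge0$. The statistics $(\Des_{i,j},\Pk)$, $(\Des_{i,j},\pk)$, and $(\Des_{i,j},\pk,\des)$ are shuffle-compatible for all $i,j\ge1$.
\end{thm}

Our main results say that, in three broad classes of statistics, nothing essentially different can occur. Call a function a \emph{pattern count} if it is a rational linear combination of numbers of occurrences of consecutive patterns. The indicator that the first $k$ letters form a pattern $\rho$ is a pattern count: from the number of occurrences of $\rho$, subtract the number of factors of length $k+1$ whose last $k$ letters form $\rho$. The same holds for the last $k$ letters. So $\des$, $\pk$, $\udr$, $\Des_{i,j}$, and their variants and tuples are all equivalent to tuples of pattern counts.

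\begin{thm}\label{t-counts}
Let $\st$ be a shuffle-compatible finite tuple of pattern counts. Then there is an integer $k$ and a statistic $\zeta$, equal to the trivial statistic, $\des$, $\pk$, or $(\pk,\des)$, with the following property. If two permutations of the same length $n\ge k$ have the same relative order on their first $k$ letters, and also on their last $k$ letters, then they agree in $\st$ if and only if they agree in $\zeta$.
\end{thm}

Gessel and Zhuang reported finding no shuffle-compatible tuple involving $\maj$ other than $(\des,\maj)$ \cite[Section 6.2]{GZ}. The next theorem accounts for this. The \emph{descent word} $w(\pi)$ of a nonempty permutation has $i$th letter $D$ if $\pi_i>\pi_{i+1}$ and $U$ otherwise, so that peaks correspond to factors $UD$.

\begin{thm}\label{t-maj}
A shuffle-compatible statistic $\st$ that determines $\maj$ is a descent statistic. Either it is equivalent to $\Des$, or there is an $N$ with the following property: if the words $x$ and $y$ each have at least $N$ factors $UD$, then descent words $xpy$ and $xqy$ that agree in length, $\des$, and $\maj$ also agree in $\st$. In the second case the number of classes of length $n$ is bounded by a polynomial in $n$.
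\end{thm}

Gessel and Zhuang also conjectured that only descent statistics can be shuffle-compatible, which Kantarc\i{} O\u{g}uz \cite{Oguz} disproved. Tang \cite{Tang} calls a statistic \emph{substring-compatible} if $\pi\sim\sigma$ implies $\pi_i\cdots\pi_j\sim\sigma_i\cdots\sigma_j$ for all $i\le j$; in that case $\A_{\st}$ is a Hopf algebra under deconcatenation. Tang conjectured the following theorem, and proved that any further example would have to be trivial in lengths at most $6$.

\begin{thm}\label{t-tang}
Up to equivalence, the statistics that are both shuffle-compatible and substring-compatible are $\Des$, $\Pk$, $\Val$, and the trivial statistic.
\end{thm}

Section \ref{s-words} collects some preliminaries. In Section \ref{s-alg} we prove Theorem \ref{t-new} and describe the corresponding shuffle algebras. Sections \ref{s-counts}, \ref{s-maj}, and \ref{s-tang} prove Theorems \ref{t-counts}, \ref{t-maj}, and \ref{t-tang}, and are independent of one another. In Section \ref{s-misc} we show that no shuffle-compatible statistic strictly refines $\Des$. We do not classify all shuffle-compatible statistics, and we also show there that the natural common generalization of our three converses is false.

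\section{Permutations and descent words}\label{s-words}

\subsection{Kernels}

Let $W=\Q\langle U,D\rangle$, with concatenation written as juxtaposition, and put $A=U-D$. Identifying $w(\pi)$ with the fundamental quasisymmetric function $F_\pi$ of the descent composition of $\pi$ gives $\QSym=\Q\oplus W$. We denote the product of $\QSym$ by $\star$, so that $w(\pi)\star w(\sigma)=\sum_{\tau\in S(\pi,\sigma)}w(\tau)$.

Following Grinberg \cite{Grinberg}, the \emph{kernel} $K$ of a descent statistic is the span of the differences of equivalent words. The criterion \cite[Theorem 4.3]{GZ} says that $\st$ is shuffle-compatible if and only if $K$ is the kernel of an algebra homomorphism $\phi$ defined on $\QSym$, and that $[\pi]\mapsto\phi(w(\pi))$ is then an isomorphism from $\A_{\st}$ to the image of $\phi$. We also use the fact that composing a statistic with reversal or complementation preserves shuffle-compatibility \cite[Corollary 3.7]{GZ}.

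For every word $w$ and $j\ge0$ we have
\begin{equation}\label{e-power}
A^j\star w=A^jDw+\sum_{i=1}^{|w|}w_{<i}\,UA^jD\,w_{>i}+wUA^j.
\end{equation}
Indeed, realize the words occurring in $A^j$ by permutations with very large letters. If a shuffle separates the $s$th and $(s+1)$st of these letters, its descent word does not depend on the $s$th factor of $A^j$, so such shuffles cancel. The others insert a single block. (The middle sum is, up to signs, a derivation studied by Ihara, Kaneko, and Zagier \cite{IKZ}.)

\subsection{Changing one letter}

A \emph{move} exchanges two letters that are consecutive in value but not adjacent in position. Up to relative order, it can be carried out by changing the value of the later letter only. The following fact is standard.

\begin{lem}\label{l-move}
A statistic that is invariant under moves is a descent statistic.
\end{lem}
\begin{proof}
Consider permutations of $\{1,\dots,n\}$. If $k+1$ precedes $k$ and is not adjacent to it, exchanging them preserves the descent word and removes an inversion. If there is no such $k$, the permutation is \emph{layered}: it consists of decreasing runs of consecutive integers, placed in increasing order. A layered permutation is determined by its descent word.
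\end{proof}

\begin{lem}\label{l-prop}
Let $\st$ be shuffle-compatible, let $y,y'$ be numbers, and let $X$ be a set of numbers. Let $\mathcal C$ be a set of permutations that is closed under inserting letters from $X$. If $\alpha y\sim\alpha y'$ for all $\alpha\in\mathcal C$, then $\alpha y\gamma\sim\alpha y'\gamma$ for all $\alpha\in\mathcal C$ and all $\gamma$ with letters in $X$. \textup(All letters are understood to be distinct.\textup)
\end{lem}
\begin{proof}
Use induction on $|\gamma|$ and the equality $[\alpha y][\gamma]=[\alpha y'][\gamma]$. The terms on the two sides come in pairs $[\tilde\alpha y\tilde\gamma]$ and $[\tilde\alpha y'\tilde\gamma]$, where $\tilde\alpha\in\mathcal C$ and $\tilde\gamma$ is a suffix of $\gamma$. By induction every pair cancels except the one with $\tilde\gamma=\gamma$, so that pair is equal too.
\end{proof}

\section{Shuffle algebras}\label{s-alg}

\subsection{The shuffle algebras of $(\udr,\pk)$ and $(\udr,\pk,\des)$}

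For $|\pi|\ge2$, let $s\in\{0,1\}$ indicate whether $w(\pi)$ begins with $D$, and let $e\in\{0,1\}$ indicate whether it ends with $U$. The left, right, and exterior peak numbers and the number of up-down runs are
\[
\lpk=\pk+s,\qquad \rpk=\pk+e,\qquad \epk=\pk+s+e,\qquad \udr=2\pk+2s+e.
\]
Hence $(\udr,\pk)$ is equivalent to $(\Des_{1,1},\pk)$. Similarly $\Epk$ is equivalent to $(\Des_{1,1},\Pk)$.

The statistics $\pk$, $\lpk$, $\rpk$, $\epk$, and their pairs with $\des$, are shuffle-compatible, and their shuffle algebras are given explicitly as algebras of rational functions in \cite[Theorems 4.8, 4.10, 5.9, 5.10]{GZ} and the accompanying remarks. We deduce a short proof of the theorems of \cite{BS,YY} that also gives the algebras.

\begin{thm}[Shuffle algebra of $(\udr,\pk,\des)$]\label{t-four}\leavevmode
\begin{itemize}
\item[\normalfont(a)] The triple $(\udr,\pk,\des)$ is shuffle-compatible.
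\item[\normalfont(b)] The map $[\pi]\mapsto\bigl([\pi]_{(\pk,\des)},[\pi]_{(\lpk,\des)},[\pi]_{(\rpk,\des)},[\pi]_{(\epk,\des)}\bigr)$ embeds its shuffle algebra in the direct product of these four shuffle algebras.
\item[\normalfont(c)] Both statements remain true with $\des$ omitted throughout.
\end{itemize}
\end{thm}
\begin{proof}
The formula in (b) defines a homomorphism on $\QSym$, and we compute its kernel. For $z\in W$ homogeneous of positive degree, let $p_{s,e}$ be the polynomial obtained from $z$ by sending the words with the given $s$ and $e$ to $T^{\pk}Y^{\des}$ and the other words to $0$. Then $z$ is in the kernel if and only if
\[
\sum_{s,e}T^{as+be}p_{s,e}=0\qquad(a,b\in\{0,1\}).
\]
The matrix of this system is the Kronecker square of $\left(\begin{smallmatrix}1&1\\1&T\end{smallmatrix}\right)$, which is nonsingular. So the condition is that every $p_{s,e}$ vanishes, which says that $z$ lies in the kernel of $(\udr,\pk,\des)$. For (c), put $Y=1$.
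\end{proof}

\subsection{Adjoining partial descent sets}

In this subsection $\st$ is one of the shuffle-compatible statistics $\des$, $(\des,\maj)$, $\Epk$, $(\udr,\pk)$, and $(\udr,\pk,\des)$. In each case the class of a word determines the class of any word made by attaching given letters to it, so the kernel $K$ is a two-sided ideal of $W$ under concatenation.

\begin{lem}\label{l-cancel}
If $z\in W$ is homogeneous and $Az\in K$ or $zA\in K$, then $z\in K$.
\end{lem}
\begin{proof}
Reversal of permutations preserves each of the five equivalence relations, so it suffices to treat one side. Let $z$ have degree $d$; the case $d=0$ is clear. For $(\des,\maj)$, passing from $z$ to $zA$ multiplies the generating polynomial of $Y^{\des}q^{\maj}$ by $1-Yq^{d+1}\ne0$. For $\des$, put $q=1$.

The other three statistics determine the first letter of a word, so $Az\in K$ implies $Uz,Dz\in K$. For $\Epk$, the class of $Uw$ determines that of $w$, so $z\in K$. For the last two statistics we obtain $p_{0,e}+Tp_{1,e}=0$ and $p_{0,e}+p_{1,e}=0$, in the notation above, so every $p_{s,e}$ vanishes.
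\end{proof}

For $i,j\ge0$, define $\st^{i,j}(uzv)=(u,\st(z),v)$ when $|u|=i$ and $|v|=j$, and let $\st^{i,j}(w)=w$ when $|w|<i+j$. For the first two choices of $\st$ this is equivalent to $(\Des_{i,j},\st)$. For the other three it is equivalent to $\Des_{i+1,j+1}$ paired with $\Pk$, $\pk$, or $(\pk,\des)$. Thus the next theorem contains Theorem \ref{t-new}. Let $\QSym_{\le i}$ be the quotient of $\QSym$ by its components of degree greater than $i$.

\begin{thm}[Shuffle-compatibility of $\st^{i,j}$]\label{t-ij}\leavevmode
\begin{itemize}
\item[\normalfont(a)] The statistic $\st^{i,j}$ is shuffle-compatible.
\item[\normalfont(b)] Its shuffle algebra is embedded in $\QSym_{\le i}\otimes\A_{\st}\otimes\QSym_{\le j}$ by
\[
[\pi]\mapsto\sum_{\substack{\pi=\alpha\beta\gamma\\ |\alpha|\le i,\ |\gamma|\le j}}F_\alpha\otimes[\beta]_{\st}\otimes F_\gamma .
\]
\item[\normalfont(c)] For $n>i+j$, its component of degree $n$ has $2^{i+j}$ times the dimension of the component of $\A_{\st}$ of degree $n-i-j$.
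\end{itemize}
\end{thm}
\begin{proof}
Deconcatenation is an algebra homomorphism on $\QSym$, so the formula in (b) defines a homomorphism $\Theta$ on $\QSym$. Let $z\in W$ be homogeneous of degree at least $i+j$, and write
\[
z=\sum u\,z_{u,v}\,v\qquad(u\in\{A,D\}^i,\ v\in\{A,D\}^j).
\]
Then $z$ is in the kernel of $\st^{i,j}$ if and only if every $z_{u,v}$ is in $K$. Since $K$ is a two-sided ideal, this implies $\Theta(z)=0$.

Conversely, suppose $\Theta(z)=0$. The part of $\Theta$ with $|\alpha|=a$ and $|\gamma|=b$ forgets the $a$th letter of the descent word from the left and the $b$th from the right (forgetting nothing on a side where the index is $0$), and reduces what lies between them modulo $K$. Forgetting a letter sends $D$ to $1$ and $A$ to $0$. Given $u$ and $v$, write $u=u_0A^{i-a}$ and $v=A^{j-b}v_0$ with the powers of $A$ maximal. The vanishing of the $(a,b)$ part gives
\[
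\sum u'\,z_{u_0u',\,v'v_0}\,v'\in K\qquad(u'\in\{A,D\}^{i-a},\ v'\in\{A,D\}^{j-b}).
\]
By downward induction on $a+b$, the terms in which $u'$ or $v'$ contains a $D$ lie in $K$. Hence $A^{i-a}z_{u,v}A^{j-b}\in K$, and $z_{u,v}\in K$ by Lemma \ref{l-cancel}.

In a degree $d<i+j$, the same argument with $i'\le i$, $j'\le j$, and $i'+j'=d$ shows that $\Theta$ is injective. So $\ker\Theta$ is the kernel of $\st^{i,j}$, proving (a) and (b). Part (c) is clear from the definition.
\end{proof}

\section{Consecutive pattern counts}\label{s-counts}

Throughout this section $\st$ is a shuffle-compatible tuple of pattern counts, and a bracketed inequality such as $[a<b]$ is $1$ if true and $0$ if false. An \emph{end term} is a function of the relative order of the first $k$ letters, or of the last $k$ letters, for some fixed $k$. On long permutations, each component $F$ of $\st$ has the form
\begin{equation}\label{e-window}
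F(\pi)=\sum_i f(\pi_i\cdots\pi_{i+M})+\text{end terms},
\end{equation}
where $f$ depends only on relative order. Choose the least $M\ge2$ for which this is possible for all components, and put $m=M-1$. A factor of $M+1$ letters is a \emph{window}.

We will show that $M=2$. The idea is that the second moment of $F$ over shuffles is determined by $\st$, whereas two overlapping windows make it sensitive to interactions of longer range than $\st$ can record.

\subsection{Second moments}

Fix a number $y$. For $\eps\in\{\pm1\}^j$ let $\gamma^\eps=y_1\cdots y_{j+1}$, where $y_1=y$ and $y_{s+1}=y_s+\eps_s\eta^s$. Here $\eta>0$ is so small that every $y_s$ compares with all other letters under discussion as $y$ does, and that $\eps_s$ decides how $y_s$ compares with all later letters of $\gamma^\eps$. Put $\sgn\eps=\eps_1\cdots\eps_j$, let $\Gamma_{j+1}$ be the formal sum $\sum_\eps(\sgn\eps)\gamma^\eps$, and define
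\[
\Xi_j(\pi)=\sum_\eps\sgn\eps\sum_{\tau\in S(\pi,\gamma^\eps)}\bigl(F(\tau)-F(\pi)\bigr)^2.
\]
By shuffle-compatibility, $\Xi_j(\pi)$ depends only on $[\pi]$.

Call a window of $\tau$ \emph{new} if it contains a letter of $\gamma^\eps$, and a window of $\pi$ \emph{old} if its letters are not consecutive in $\tau$. Then $F(\tau)-F(\pi)$ is the sum of $f$ over new windows, minus the sum over old windows, plus changes in end terms. Expand its square. A product of two terms cancels in the sum over $\eps$ unless
\begin{equation}\label{e-chain}
\text{for each $s\le j$, one of the two terms involves both $y_s$ and $y_{s+1}$.}
\end{equation}
It follows that $\Xi_j$, like $F$, is \emph{local}: it is a sum of terms that each involve boundedly many consecutive letters of $\pi$ (and their comparisons with $y$), given by the same rule everywhere except near the ends.

Let $\omega(a,b)=x\,a\,z\,b\,x'$, where $a$ and $b$ are letters and $x,x'$ are sufficiently long. For a local function $G$ and alternative letters $a',b'$, put
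\[
\partial G=G(\omega(a,b))-G(\omega(a',b))-G(\omega(a,b'))+G(\omega(a',b')).
\]

\begin{lem}\label{l-far}
If $|z|\ge M$, then $\partial\,\Xi_j=0$.
\end{lem}
\begin{proof}
Let $\tilde\omega$ be obtained from $\omega$ by adding a tiny constant to every letter. The values of a local function $G$ on $\omega(a,b)\tilde\omega(a',b')$ and $\omega(a,b')\tilde\omega(a',b)$ differ by $\partial G$. No window contains both $a$ and $b$, so $\partial G=0$ for each component $G$ of $\st$. The two permutations are therefore equivalent, and $\Xi_j$ agrees on them.
\end{proof}

\begin{lem}\label{l-top}
There are functions $P,f',f''$ of relative order such that, for $\mu=\mu_1\cdots\mu_m$,
\begin{equation}\label{e-top}
f(a\mu b)=P(\mu)\,[a<\mu_1]\,[\mu_m<b]+f'(a\mu)+f''(\mu b).
\end{equation}
\end{lem}
\begin{proof}
Put $\Delta(a,a';\mu;b,b')=f(a\mu b)-f(a'\mu b)-f(a\mu b')+f(a'\mu b')$. Take $j=0$ and $z=\alpha\beta$, where $|\alpha|=|\beta|=m$, the last letter of $\alpha$ is $u$, and the first letter of $\beta$ is $v$. The difference $F(\tau)-F(\pi)$ can involve both $a$ and $b$ only when $y$ is inserted between $u$ and $v$. It then equals
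\[
\bigl(f(a\alpha y)-f(a\alpha v)\bigr)+\bigl(f(y\beta b)-f(u\beta b)\bigr)
\]
plus terms involving neither $a$ nor $b$. So Lemma \ref{l-far} gives
\[
\Delta(a,a';\alpha;y,v)\,\Delta(y,u;\beta;b,b')=0.
\]

Suppose that the first factor is nonzero for some $y$ and $v$ on the same side of $u$. After exchanging their names if necessary, $v$ lies between $u$ and $y$. The remaining letters of $\beta$, and $b,b'$, are arbitrary. Hence $\Delta(c,c';\mu;b,b')=0$ whenever $c$ and $c'$ lie on opposite sides of $\mu_1$. As $\Delta(c,c';\cdots)+\Delta(c',c'';\cdots)=\Delta(c,c'';\cdots)$, it follows that $\Delta$ vanishes identically, a contradiction.

Thus $\Delta(a,a';\mu;b,b')=0$ when $b,b'$ are on the same side of $\mu_m$, and by symmetry also when $a,a'$ are on the same side of $\mu_1$. By the same additivity,
\[
\Delta(a,a';\mu;b,b')=P(\mu)\bigl([a<\mu_1]-[a'<\mu_1]\bigr)\bigl([\mu_m<b]-[\mu_m<b']\bigr)
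\]
for some $P$. Taking $a'$ very large and $b'$ very small gives \eqref{e-top}.
\end{proof}

Extend $P$ linearly. Say that $P$ has property $(H_k)$ if $P(\mu)$ is unchanged whenever the first $k$ letters of $\mu$, or the last $k$ letters, are altered without changing the descent word. Property $(H_0)$ always holds.

\begin{lem}\label{l-glue}
Let $1\le j\le m-1$ and suppose that $P$ has property $(H_{j-1})$. Let $|z|=2m-j$ and $h=m-j$. Then
\begin{multline}\label{e-glue}
P(z_{\le h}\Gamma_j)\,P(z_{>h})\bigl([y<z_{h+1}]-[z_h<z_{h+1}]\bigr)
+\sum_{s=h+1}^{m-1}P(z_{\le s}\Gamma_{m-s})\,P(\Gamma_{s-h}z_{>s})\\
+P(z_{\le m})\,P(\Gamma_jz_{>m})\bigl([z_m<y]-[z_m<z_{m+1}]\bigr)=0.
\end{multline}
\end{lem}
\begin{proof}
Choose $a<z_1<a'$ and $b'<z_{2m-j}<b$. Since $|z|\ge M$, it suffices to show that the left side of \eqref{e-glue} is $\frac12\partial\,\Xi_j$. This quantity is a sum over pairs of windows $I\ni a$ and $J\ni b$, each new or old, that satisfy \eqref{e-chain}. In particular they are not both old. Note that $azb$ has $2M-j$ letters.

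If both windows are new, then by \eqref{e-chain} they share a letter of $\gamma^\eps$. Their union is a factor of $\tau$ with at most $2M+1$ letters, and it contains $azb$ and all $j+1$ letters of $\gamma^\eps$. So they share exactly one letter $y_q$, which ends $I$ and begins $J$.

If $I$ is new and $J$ is old, then $I$ contains all of $\gamma^\eps$ and only $M-j$ letters of $\pi$. The window $J$ contains both neighbors in $\pi$ of some inserted block, and one of these is in $I$. Counting letters again, $I$ and $J$ share only one letter, and it is the left neighbor. So $I$ ends with $y_q$, where $q=j+1$. The case in which $I$ is old and $J$ is new is symmetric.

Suppose then that $I=c\mu y_q$ with $q\ge2$; its first letter $c$ is $a$ or $y_1$. The signs $\eps_1,\dots,\eps_{q-1}$ affect only $I$. Sum $f(I)$ over them with signs, take the difference in $a$, and use \eqref{e-top}. The term $f'$ cancels because it does not depend on $\eps_{q-1}$. The term $f''$ cancels because it does not depend on $a$ if $c=a$, nor on $\eps_1$ if $c=y_1$. The main term depends on $\eps_{q-1}$ only if $\mu_m=y_{q-1}$.

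Now take $t=q-2,\dots,1$ in turn, and suppose that $y_{t+1},\dots,y_{q-1}$ are the last letters of $\mu$. There are at most $j-1$ of them. If $y_t$ does not immediately precede them, then changing $\eps_t$ alters them without changing the descent word of $I$, and the sum cancels by $(H_{j-1})$. So only $I=a\,z_{\le s}\,y_1\cdots y_q$, with $q=m+1-s$, survives, and it contributes $P(z_{\le s}\Gamma_{m-s})$. The same reasoning applies to $J$.

Consequently $\gamma^\eps$ is inserted as one block after $z_s$, where $h\le s\le m$. For $h<s<m$ both windows are new, and we obtain the middle terms of \eqref{e-glue}. For $s=h$, the window $J$ is either the new window $y_{j+1}z_{>h}b$ or the old window $z_hz_{>h}b$, which has the opposite sign. By \eqref{e-top} these together give the first term. Symmetrically, $s=m$ gives the last term.
\end{proof}

\subsection{Proof of Theorem \ref{t-counts}}

\begin{lem}\label{l-M}
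We have $M=2$.
\end{lem}
\begin{proof}
Suppose that $m\ge2$. If $P=0$ for every component, then \eqref{e-top} lets us shorten the windows in \eqref{e-window} at the cost of end terms. So we may fix a component with $P\ne0$. Below we write $z=\alpha v\beta$, where $|\alpha|=m-j$, $|\beta|=m-1$, and $u$ is the last letter of $\alpha$.

\emph{Step 1: the support of $P$.} Take $j=1$. If $u<v<y$ and $v<\beta_1$, or if all these inequalities are reversed, then \eqref{e-glue} reads $P(\alpha y)P(v\beta)=0$. Thus $P$ vanishes either on all permutations ending with an ascent or on all beginning with an ascent, and the same holds for descents. Since $P\ne0$, after complementing if necessary, every permutation in the support of $P$ begins with a descent and ends with an ascent.

Let $r$ be maximal such that all of them end with $r$ ascents, and $r'$ maximal such that all of them begin with $r'$ descents. After reversing if necessary, $r\le r'$. Note that $1\le r\le m-2$.

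\emph{Step 2: $P$ has property $(H_r)$.} Let $1\le j\le r$ and assume $(H_{j-1})$. A permutation of length $m$ has $P=0$ unless it ends with $j$ ascents. If it does, write it as $\alpha$ followed by $j$ letters, the first being $y>u$. By $(H_{j-1})$, and because the other terms of $\alpha\Gamma_j$ lie outside the support, its value is $P(\alpha\Gamma_j)$. We show that this does not depend on $y>u$.

Given two values of $y$, choose $v\beta$ in the support with all of its letters above $u$ and below both values. The first term of \eqref{e-glue} is $-P(\alpha\Gamma_j)P(v\beta)$. In the other terms, the factors $P(z_{\le s}\Gamma_{m-s})$ are the same for both values by $(H_{j-1})$, and the remaining factors are the same because the relevant relative orders agree. This proves $(H_j)$ for the last $j$ letters. Since $j\le r'$, the reversed argument proves it for the first $j$ letters.

\emph{Step 3: the contradiction.} Take $j=r+1\le m-1$. By maximality of $r$, the support contains a permutation consisting of $\alpha v$, with $u>v$, followed by $r$ ascents. Let $y$ exceed all other letters, so that $P(\alpha v\Gamma_r)\ne0$ by $(H_r)$. Let $\beta$ be any permutation of $m-1$ letters smaller than $v$.

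The first term of \eqref{e-glue} is zero, since $y>v$ and $u>v$. The term with $s=h+1$ is $P(\alpha v\Gamma_r)P(y\beta)$. In each later term the first factor vanishes, because its argument has the descent $v>\beta_1$ among its last $r$ steps. Hence $P(y\beta)=0$. By $(H_1)$, $P$ vanishes on every permutation beginning with a descent, so $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-counts}]
Since $m=1$, the function $P$ in \eqref{e-top} is constant. Up to end terms, then, each component of $\st$ is a combination of the numbers of double ascents, ascents, and descents, and so equals $an+b\des+c\pk$ for some rational $a,b,c$. It remains to show that the vectors $(b,c)$ cannot span a line other than a coordinate axis.

Suppose that they do, and take a component $F$ with $bc\ne0$; subtracting $an$, we may assume $a=0$. Inserting a largest letter replaces one letter of the descent word by $UD$. Away from the ends, this increases $F$ by $0$ at the $D$ of a factor $UD$, by $b$ at the $U$ of a factor $UD$, by $c$ at a $D$ preceded by $D$, and by $b+c$ at a $U$ followed by $U$. Up to end terms,
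\begin{align*}
\Xi_0&=b^2\pk+c^2(\des-\pk)+(b+c)^2(n-\des-\pk)\\
&=(b+c)^2n-b(b+2c)\des-2c(b+c)\pk.
\end{align*}
Choose two permutations of the same large length that begin and end with long increasing runs, and whose values of $(\des,\pk)$ differ by $\lambda(c,-b)$ with $\lambda\ne0$. They agree in $\st$, but their values of $\Xi_0$ differ by $\lambda b^2c\ne0$. This is a contradiction.
\end{proof}

\section{Statistics that determine the major index}\label{s-maj}

\begin{proof}[Proof of Theorem \ref{t-maj}]
By Stanley's shuffling theorem \cite[Equation (1.2)]{GZ}, the $n+1$ ways to insert a given letter into a permutation of length $n$ increase $\maj$ by $0,1,\dots,n$, each once. Since $\st$ determines $\maj$, it follows that
\begin{equation}\label{e-single}
\text{insertions into equivalent permutations that increase $\maj$ equally are equivalent.}
\end{equation}
Two permutations related by a move arise from one permutation by inserting a letter, and they have the same major index. So $\st$ is a descent statistic by Lemma \ref{l-move}, and we work with words from now on.

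Inserting a largest letter acts on a word with $d$ descents according to the classical labeling of its gaps. An increase of $0$ appends $U$; an increase of $t$, for $1\le t\le d$, puts $U$ before the $t$th $D$ from the right; an increase of $d+1$ prepends $D$; and an increase of $d+1+t$ puts $D$ after the $t$th $U$ from the left. Write $a\approx b$ if $a\sim b$ and $\des(a)=\des(b)$. By \eqref{e-single}, this relation is preserved by
\begin{itemize}
\item[(i)] inserting $U$ before the $i$th $D$ of both words, or at the end of both;
\item[(ii)] inserting $D$ after the $i$th $U$ of both words, or at the start of both.
\end{itemize}

Suppose that $\st$ is not equivalent to $\Des$, so $a\sim b$ for some words $a\ne b$. If $\des(a)<\des(b)$, apply \eqref{e-single} with increase $\des(a)+1$. This prepends $D$ to $a$ and inserts a $U$ in $b$. Repeat until the descent numbers agree. The last step inserts $U$ before the first $D$ of $b$, so the resulting words begin with different letters. We may therefore assume that $a\approx b$ and $a\ne b$.

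Let $\ell=|a|$, and insert $\ell$ copies of $U$ before every $D$ in both words. The $j$th $U$ and the $i$th $D$ can now occur in different orders in the two words only if $i\ell<j\le(i+1)\ell$. So the positions of the $j$th $U$ in the two words differ by at most $1$. Next insert a $D$ after every $U$, which makes these pairs of positions disjoint for different $j$. The words are still distinct, and we obtain
\begin{equation}\label{e-cells}
z_0c_1z_1\cdots c_rz_r\approx z_0\bar c_1z_1\cdots\bar c_rz_r,
\end{equation}
where $r\ge1$ and $\{c_i,\bar c_i\}=\{UD,DU\}$ for each $i$.

Inserting a letter anywhere in $z_i$, on both sides of \eqref{e-cells}, is an instance of (i) or (ii), because the two prefixes before it have the same numbers of each letter. So \eqref{e-cells} persists when each $z_i$ is replaced by a word containing it as a subsequence. In particular, for some $N_0$ it holds for \emph{all} words $z_0,\dots,z_r$ having at least $N_0$ factors $UD$ each.

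Choose $N\ge N_0$ so that every word $y$ with at least $N$ factors $UD$ can be written as $y_1c_2y_2\cdots c_ry_r$, where each $y_i$ has at least $N_0$ of them. Put $\bar y=y_1\bar c_2y_2\cdots\bar c_ry_r$. If $x$ also has at least $N$ such factors, and $\bar p$ comes from $p$ by changing one factor $c_1$ to $\bar c_1$, then $xpy\approx x\bar p\bar y$. Hence $xpy\approx xqy$ whenever $p$ and $q$ can be changed in this way to the same word.

Words of given length and descent number correspond to Young diagrams in a rectangle. We may choose the correspondence so that changing $c_1$ to $\bar c_1$ removes a corner, and then $\maj$ determines the size of the diagram. Any two diagrams $\lambda\ne\nu$ of the same size are connected by steps that remove one cell and add another: remove a maximal cell of $\lambda\setminus\nu$, add a minimal cell of $\nu\setminus\lambda$, and repeat. This proves the stated property of $N$.

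Finally, for fixed $N$ there are only polynomially many words of length at most $n$ with at most $2N$ factors $UD$. Any other word is $xpy$, where $x$ and $y$ have exactly $N$ such factors, and its class is determined by its length, $x$, $y$, $\des$, and $\maj$.
\end{proof}

\section{Substring-compatible statistics}\label{s-tang}

The four statistics in Theorem \ref{t-tang} are known to have both properties \cite{GZ,Tang}. For the converse, let $\st$ be nontrivial, shuffle-compatible, and substring-compatible. Our proof is self-contained, and includes the cases already settled by Tang.

\begin{lem}\label{l-last}
The statistic $\st$ is not independent of the last letter of a permutation, nor of the first.
\end{lem}
\begin{proof}
If $\alpha y\sim\alpha y'$ always holds, then Lemma \ref{l-prop} shows that any letter can be changed at will, so $\st$ is trivial. For the first letter, use reversal.
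\end{proof}

\begin{lem}\label{l-descent}
The statistic $\st$ is a descent statistic.
\end{lem}
\begin{proof}
Let $\alpha$ end with $u$, let $\beta$ begin with $v$, and put $p=|\alpha|+1$. By substring-compatibility, the linear map $[\tau]\mapsto[\tau_1\cdots\tau_p]\otimes[\tau_p\cdots\tau_{|\tau|}]$ is well defined. Apply it to $[\alpha\beta][y]$, separating the shuffles according to whether $y$ comes before $u$, between $u$ and $v$, or after $v$. The result is
\[
\bigl([\alpha][y]-[\alpha y]\bigr)\otimes[u\beta]+[\alpha y]\otimes[y\beta]+[\alpha v]\otimes\bigl([\beta][y]-[y\beta]\bigr).
\]
This expression does not depend on $y$, and neither do $[\alpha][y]$ and $[\beta][y]$. Hence neither does
\[
\bigl([\alpha y]-[\alpha v]\bigr)\otimes\bigl([y\beta]-[u\beta]\bigr).
\]
This tensor is zero when $y$ is close to $v$, so it is always zero.

Suppose that $\alpha y\not\sim\alpha v$ for some $y,v$ on the same side of $u$. We may name them so that $v$ is between $u$ and $y$. Then $y\beta\sim u\beta$ for every $\beta$ beginning with $v$. So the first letter of any permutation can be replaced by any letter on the other side of the second letter. Doing this twice shows that $\st$ is independent of the first letter, contrary to Lemma \ref{l-last}.

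Thus $\alpha y\sim\alpha y'$ whenever the last letter of $\alpha$ is not between $y$ and $y'$. Apply Lemma \ref{l-prop}, with $X$ the set of numbers outside the interval between $y$ and $y'$, and $\mathcal C$ the set of nonempty permutations whose last letter is in $X$. It shows that $\st$ is invariant under moves, and Lemma \ref{l-move} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-tang}]
Let $K$ be the kernel of $\st$, an ideal under $\star$. If $U\not\sim D$, then substring-compatibility shows that $\st$ is equivalent to $\Des$. So assume that $A\in K$. In what follows $x$ and $y$ are arbitrary words.

Cutting words at a fixed place defines a linear map to $(W/K)\otimes(W/K)$ that vanishes on $K$. For letters $a$ and $b$, cut $A\star xaby$ after $|x|+2$ letters. By \eqref{e-power}, the insertions before $a$ give $(A\star x-xUA)\otimes aby$, and those after $b$ give $xab\otimes(A\star y-ADy)$. Adding the two remaining insertions, and using $A\star x,\,A\star y\in K$, we get
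\[
xUA\otimes(D-a)by+xa(U-b)\otimes ADy=0.
\]
Taking $a=b$ gives $xUA\otimes AUy=0$ and $xDA\otimes ADy=0$. In each of these identities, one of the two factors must lie in $K$ for all values of its variable. By Lemma \ref{l-last} it cannot be the left factor both times, or the right factor both times. After complementing if necessary, which exchanges $\Pk$ and $\Val$, we have
\[
A,\quad xDA,\quad AUy\ \in K.
\]

We claim that also $xDAUy\in K$. Choose $\alpha$ with descent word $xD$, and letters $t,t'$ on opposite sides of its last letter. Let $X$ be the set of numbers larger than all of these. Any $\tilde\alpha$ obtained by inserting letters of $X$ into $\alpha$ ends either with a descent or with a letter of $X$, and in both cases $\tilde\alpha t\sim\tilde\alpha t'$. Lemma \ref{l-prop}, with $w(\gamma)=y$, proves the claim.

These four relations allow us to change a $U$ to $D$ whenever it is neither preceded by $U$ nor followed by $D$. Working from left to right, we can change to $D$ every $U$ that does not begin a factor $UD$. So words of the same length with the same peak set are equivalent. If $UD\not\sim UU$, then $\st$ detects peaks in length $3$, and by substring-compatibility it is equivalent to $\Pk$.

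Suppose finally that $UD\sim UU$. Then all words of length $2$ are equivalent, so $A^2\in K$. Cut $A^2\star xDUUy$ after $|x|+3$ letters. The insertions before the displayed $D$ sum to $-xUA^2\otimes DUUy$, which cancels the insertion at that $D$. Likewise, the insertions after the second displayed $U$ cancel the insertion at that $U$. What remains is
\[
xDUA\otimes ADUy=0.
\]
Reversal preserves our hypotheses and exchanges the two types of factor, so we may assume that $xDUA\in K$ for all $x$.

We show that $xA\in K$ for every word $x$. This is known if $x$ is empty, equals $U$, or ends with $D$ or $DU$. Otherwise $x=x'U^bU$, where $b\ge1$ and $x'$ is empty or ends with $D$. For either letter $c$, the words $xc$ and $x'D^bUc$ have the same peak set, so $xA\equiv x'D^bUA\equiv0$ modulo $K$. Thus $\st$ is independent of the last letter, contradicting Lemma \ref{l-last}.
\end{proof}

\section{Miscellany}\label{s-misc}

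\subsection{Statistics that determine the first or last descent}

Theorems \ref{t-maj} and \ref{t-tang} give conditions under which a shuffle-compatible statistic must be a descent statistic; Grinberg \cite{Grinberg} found a different one. The following condition is particularly weak.

\begin{thm}\label{t-end}
A shuffle-compatible statistic that determines $\Des_{0,1}$ or $\Des_{1,0}$ is a descent statistic. In particular, no shuffle-compatible statistic strictly refines $\Des$.
\end{thm}
\begin{proof}
By reversal we may suppose that $\st$ determines $\Des_{0,1}$. Assume the result in lengths less than $n$, and let $f$ be the indicator function of a class of length $n\ge3$. By complementation we may suppose that the members of this class end with an ascent. Let $s$ exchange the letters $k$ and $k+1$. By Lemma \ref{l-move} it suffices to show that $f(\tau)=f(s\tau)$ for each permutation $\tau$ of $\{1,\dots,n\}$ in which these letters are not adjacent. We use induction on the number of letters following $1$ in $\tau$.

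If there are none, then $\tau$ and $s\tau$ both end with a descent, so $f$ vanishes on both. Otherwise write $\tau=\pi\gamma$, where $\pi$ ends with $1$. Since $s$ preserves the descent words of $\pi$ and $\gamma$, we have $s\pi\sim\pi$ and $s\gamma\sim\gamma$. Therefore
\[
\sum_{\rho\in S(\pi,\gamma)}\bigl(f(\rho)-f(s\rho)\bigr)=0.
\]
If $k$ and $k+1$ are adjacent in $\rho$, then one comes from $\pi$ and the other from $\gamma$. So $s\rho\in S(\pi,\gamma)$, and these terms cancel in pairs. All other terms with $\rho\ne\tau$ vanish by induction. Hence $f(\tau)=f(s\tau)$.
\end{proof}

\begin{cor}
Let $\st$ be a tuple of pattern counts. For all sufficiently large $k$, the statistic $(\Des_{k,k},\st)$ is shuffle-compatible if and only if it is equivalent to $\Des_{k,k}$, $(\Des_{k,k},\des)$, $(\Des_{k,k},\pk)$, or $(\Des_{k,k},\pk,\des)$.
\end{cor}
\begin{proof}
These four statistics are shuffle-compatible by \cite[Theorem 2.9]{GZ} and Theorem \ref{t-new}. Conversely, if $(\Des_{k,k},\st)$ is shuffle-compatible for some $k\ge1$, then it is a descent statistic by Theorem \ref{t-end}. Apply Theorem \ref{t-counts} to layered permutations, in which descents determine relative order. This gives one of the four equivalences for every large $k$.
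\end{proof}

\subsection{Limits of the classification}

The example of \cite{Oguz} is a function $\Psi$ with values $\pm1$ on permutations of length $4$. It is not determined by the descent set, and it sums to zero over the shuffles of any two nonempty permutations of total length $4$. The first four letters of a shuffle form a shuffle of two prefixes. It follows that $\pi\mapsto\Psi(\pi_1\pi_2\pi_3\pi_4)$, taken to be $0$ on shorter permutations, is a shuffle-compatible pattern count that is not a descent statistic. It also determines its own values on prefixes. So relative order cannot be replaced by descents in Theorem \ref{t-counts}, and substrings cannot be replaced by prefixes in Theorem \ref{t-tang}.

Our three converses suggest that every shuffle-compatible descent statistic other than $\Des$ might be, away from the ends, a function of $\Pk$, $\Val$, $(\pk,\des)$, or $(\des,\maj)$. This is false.

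\begin{thm}
There is a shuffle-compatible descent statistic $\st$ with at most two classes in each length that has the following property. For each $\zeta$ among $\Pk$, $\Val$, $(\pk,\des)$, and $(\des,\maj)$, there are words $p$ and $q$ of equal length such that $xpy$ and $xqy$ agree in $\zeta$ but not in $\st$, for all words $x,y$ whose lengths lie in suitable residue classes modulo $4$.
\end{thm}
\begin{proof}
Let $g$ be $1$ on $UUU$, $UDU$, $DDU$, and $UDD$, and $-1$ on the other four words of length $3$. Then $g$ vanishes on $U\star U=UUU+2\,UDU+UUD+DUU+DUD$. By \eqref{e-power} it also vanishes on $A\star U$, on $A\star D$, and on the four products $A^0\star w$ with $|w|=2$. So $g$ sums to zero over the shuffles of any two nonempty permutations of total length $4$.

If $4$ divides $|\pi|$, cut $\pi$ into blocks of four letters, and let $\st(\pi)$ be the product of the values of $g$ on the descent words of the blocks. Otherwise let $\st(\pi)=1$. Suppose that $|\pi|+|\sigma|=4k$, and group the shuffles of $\pi$ and $\sigma$ according to which letters lie in each block. The sum of $\st$ over a group is zero if some block has letters from both permutations. So the sum over all shuffles is $\binom{k}{|\pi|/4}\st(\pi)\st(\sigma)$ if $4$ divides $|\pi|$, and zero otherwise. Since $\st$ takes the values $\pm1$, it is shuffle-compatible.

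For the four choices of $\zeta$, in order, take $(p,q)$ to be
\begin{gather*}
(D{\cdot}UUU{\cdot}U,\ D{\cdot}DUU{\cdot}U),\qquad (U{\cdot}UUD{\cdot}D,\ U{\cdot}UDD{\cdot}D),\\
(U{\cdot}UDU{\cdot}U,\ U{\cdot}DUU{\cdot}U),\qquad (UDU{\cdot}D{\cdot}UDU,\ DUU{\cdot}U{\cdot}DDU),
\end{gather*}
placed so that the displayed triples are the descent words of blocks.
\end{proof}

\subsection{Open problems}

Theorems \ref{t-counts} and \ref{t-maj} leave some freedom at the ends of a permutation, and we have not determined exactly which behaviors can occur there. We also do not know the answers to the following two questions.

\begin{question}
Does every shuffle-compatible statistic have at most $2^{n-1}$ classes of length $n$, for all $n\ge1$?
\end{question}

\begin{question}
If a shuffle-compatible statistic is not equivalent to $\Des$, is its number of classes of length $n$ at most a polynomial times $\bigl((1+\sqrt5)/2\bigr)^n$?
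\end{question}

\noindent For the three classes of statistics treated here, our theorems answer the second question affirmatively.

\end{document}
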